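\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tih}{\tilde h}
\newcommand{\ty}{\tilde y}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pa}{par}
\DeclareMathOperator{\tp}{top}

\title{Polylogarithmic Approximations for Pairwise Fair $k$-Means\\
via Relays on Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
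Pairwise fair clustering asks for at most $k$ clusters, in each of which the
sizes of any two of $\ell$ groups differ by a factor of at most $t$. Among
polynomial-time algorithms that respect this constraint exactly, the best known
ratio for the $(k,z)$-clustering objective is $2^{O(z)}k^{z-1}\log k$, due to
Vakilian. For $k$-means this is $O(k\log k)$.

We remove the polynomial dependence on $k$. For every integer $t$, every number
of groups and every metric, we give an exactly fair randomized algorithm with
ratio $O(\log k\log\log k)$ for $k$-means, and more generally for $1\le z\le2$.
This is within $O(\log\log k)$ of the best ratio known for uniform capacitated
$k$-median, which reduces to the problem. For every fixed $z>2$ the same
algorithm has ratio $O(\log^z k\log\log k)$.

The analysis replaces a long move by a chain of short ones, in which every
center on the way takes in one point and passes on another. The cost of such
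chains is a convex function of a flow on a spanning tree. We round a linear
program along that tree and show that the flow of each group can be made a
martingale. Its quadratic cost then obeys the same bound as its linear cost.
\end{abstract}

\section{Introduction}

When people are clustered and each cluster is then treated as a unit, it matters
who ends up together. Distance alone may well separate one demographic group
from another. Chierichetti, Kumar, Lattanzi and Vassilvitskii~\cite{CKLV}
proposed to rule this out by bounding the ratio between two groups inside every
cluster. We study the version with many groups~\cite{BFS,BCFJMV}.

\begin{definition}[Pairwise fair clustering]
Let $P$ be a set of $n$ points in a metric space with distance $d$, divided into
groups $P_1,\dots,P_\ell$, and let $t\ge1$. A set $C\subseteq P$ is \emph{fair}
if $|C\cap P_a|\le t\,|C\cap P_{a'}|$ for all $a,a'$. In \emph{pairwise fair
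$(k,z)$-clustering} we choose at most $k$ centers and an assignment $\pi$ of $P$
to them in which every center receives a fair set. The objective is to minimize
$\sum_{p}d(p,\pi(p))^z$, and $\OPT$ denotes its minimum.
\end{definition}

The cases $z=1$ and $z=2$ are $k$-median and $k$-means. We consider only
\emph{exactly fair} algorithms, whose output has no violation of any size. The
following was known for an arbitrary number of groups.

\begin{itemize}
\item \textbf{Special regimes.} Constant ratios are possible in time
$(k\ell)^{O(k)}n^{O(1)}$~\cite{BFS}, and in polynomial time when
$t=1$~\cite{BFLS}.
\item \textbf{$k$-center.} There is a constant ratio for integer
$t$~\cite{BCFJ}.
\item \textbf{$k$-median.} The ratio $O(k^2\ell t)$ of~\cite{BCFJMV} was
improved to $O(\log k)$ by Vakilian~\cite{V}.
\item \textbf{$k$-means and general $z$.} The main theorem of~\cite{V} gives
$2^{O(z)}k^{z-1}\log k$, and so $O(k\log k)$ for $k$-means.
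\end{itemize}

The factor $k^{z-1}$ arises when $d^z$ is replaced by a metric before the centers
are embedded into a tree. It is shown in~\cite{V} that every such replacement
loses this factor on $k$ equally spaced points of a line, and that a better bound
must therefore account for how much mass is moved. We give such an argument.

\subsection{Our results}

Throughout, $t$ is an integer and $z\ge1$ is fixed. Hidden constants depend on
$z$ and on nothing else.

\begin{theorem}[$k$-means; see Theorem~\ref{thm:main}]\label{thm:means}
Pairwise fair $k$-means has an exactly fair randomized polynomial-time algorithm
with expected cost $O(\log k\log\log k)\cdot\OPT$. The same holds for every
$z\in[1,2]$.
\end{theorem}

\begin{theorem}[$(k,z)$-clustering; see Theorem~\ref{thm:main}]\label{thm:kz}
For every fixed $z>2$, the same algorithm is exactly fair and has expected cost
$O(\log^z k\log\log k)\cdot\OPT$.
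\end{theorem}

Thus the ratio drops from polynomial to polylogarithmic in $k$ for every fixed
$z>1$. Theorem~\ref{thm:means} leaves little room: a ratio $o(\log k)$ for any
one exponent would improve the best known ratio for uniform capacitated
$k$-median (Proposition~\ref{prop:barrier}).

Two parts of~\cite{V} are not improved here. For $z=1$ its bound $O(\log k)$ is
better than ours. It also treats non-integral $t$, which our proof does not.

\subsection{Technical overview}\label{sec:overview}

As in~\cite{V}, we fix $k$ candidate centers and look for an integer \emph{base}
$h_v$ at each of them. Center $v$ must then receive between $h_v$ and $th_v$
points of every group. Once the bases are chosen, the best assignment is a
transportation problem. We choose the bases differently from~\cite{V}, and we
bound the transportation cost differently.

\paragraph{Relays.}
Suppose that each of the locations $0,1,\dots,r$ on a line holds a point, and that
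one point too many sits at $0$ and one too few at $r$. Moving a point from $0$ to
$r$ costs $r^z$. Shifting one point from each location to the next has the same
effect on the loads and costs only $r$. The intermediate locations act as
\emph{relays}. A relay can serve only one unit, so $M$ units must take steps of
length about $M$, at a total cost of about $M^zr$. In general, on a spanning tree
whose internal vertices are relays, a flow of value $M$ on an edge $e$ costs
$O(d(e)^z(M+M^z))$ (Lemma~\ref{lem:relay}).

\paragraph{Steps 1--2: fractional bases and a tree.}
A linear program gives fractional bases. We gather them at \emph{sites} of base
at least $1/2$ and pair up neighboring sites. Each pair will contain an open
center, which serves as a relay. We connect the pairs by a low-stretch spanning
tree, which comes with a hierarchy of connected pieces. The stretch of this tree
is the source of the factor $\log k\log\log k$.

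\paragraph{Step 3: rounding.}
We round the bases at random from the bottom of the hierarchy upwards, so that
the total of each piece goes to its floor or its ceiling. Rounding down may leave
a piece with more points of a group than it can hold, and rounding up may leave
it with too few. Suitable valid inequalities make the linear program pay for the
expected number of such points.

\paragraph{Step 4 and the final bound.}
We return the cheapest assignment for the rounded bases. The linear term $M$ in
its cost is controlled by the previous step. The difficulty is the term $M^z$,
because an edge lies in many pieces and each of them sends flow through it.
Bounding these flows one at a time loses $(\log k)^{z-1}$ and proves
Theorem~\ref{thm:kz}.

For $z=2$ we would like the flows to have mean zero, so that their second moments
add. The natural flows do not: points always travel from places where their group
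fills the capacity to places where it leaves room. Nor can we fill all spare room
with dummy points, since the linear program has not paid for moving them. Our
main lemma (Lemma~\ref{lem:mart}) lets only a nearby part of the spare room, the
\emph{reserve}, grow and shrink with each fractional base. This makes the flow a
martingale, and we charge every change of a reserve to the linear program.

\subsection{Related work}

\paragraph{Fair clustering.}
Constant ratios are known for related constraints if small additive violations
are allowed~\cite{BCFN,BGKKRSS} or if points may be split among
centers~\cite{CMSD}. Fixing the centers first is due to earlier
work~\cite{DMV,BCFJMV}. The closest paper to ours is~\cite{V}. We take from it
the formulation by bases and the notion of forced traffic, and
Lemma~\ref{lem:sweep} refines its top-down pass.

\paragraph{Capacitated clustering.}
The best known ratio for capacitated $k$-median without violations is
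$O(\log k)$; see~\cite{ABMMW,DL}. Our linear program uses the rectangle
inequalities of Li~\cite{Li}, within the round-or-cut method~\cite{CFLP,Li,DL}.
The construction of sites and the pairing of neighbors adapt standard steps in
$k$-median rounding~\cite{CGTS,CL}.

\paragraph{Trees, rounding and transport.}
We use the spanning trees of Abraham and Neiman~\cite{AN}. The rounding is the
pivotal, or dependent, rounding of~\cite{DT,S}, ordered by a laminar family as
in, for example,~\cite{BGHLWW}. Lemma~\ref{lem:relay} is a discrete counterpart
of known bounds on Wasserstein distances by the energy of a flow~\cite{BB,P}.
What is new is the use of open centers as relays to avoid the loss $k^{z-1}$,
and the martingale construction of Lemma~\ref{lem:mart}.

\section{Preliminaries}

We write $A\lesssim B$ for $A=O(B)$ and put $\Lambda=\log k\log\log k$, reading
each logarithm as $1$ if it is smaller. For a vector $y$ we write
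$y(S)=\sum_{v\in S}y_v$, and $\one_v$ is the unit vector at $v$. Also
$x^+=\max\{x,0\}$ and $x^-=(-x)^+$. We use $(x+x')^z\lesssim x^z+x'^z$ without
comment. The numbers $d$ and $d^z$ are treated as rationals; approximating them
changes only constants. We assume that $P$ itself is fair. Since disjoint unions
of fair sets are fair, there is otherwise no solution.

\subsection{Transport and flows}

For nonnegative vectors $y,y'$ with equal sums on a finite set of locations, let
$W(y,y')$ be the least cost of moving $y$ to $y'$ when a unit moved from $v$ to
$w$ costs $d(v,w)^z$. It is standard that $W^{1/z}$ satisfies the triangle
inequality~\cite{Vil}.

Let $T$ be a rooted tree on the locations. An edge $e=vw$ has \emph{length}
$\rho_e=d(e)^z$, where $d(e)=d(v,w)$, and diameters in $T$ refer to these
lengths. Let $T_e$ be the set of vertices below $e$. A vector $Z$ is
\emph{balanced} if its entries sum to zero. It then defines a flow of value
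$Z(T_e)$ on each edge $e$, and we put
\[
  \En_q(Z)=\sum_e\rho_e\,|Z(T_e)|^q .
\]
Thus $\En_1$ is a norm and $\En_2$ is a quadratic form.

\begin{observation}\label{obs:flow}
Let $Z$ be balanced and supported on a subtree of diameter at most $D$, and let
$o$ be a vertex of that subtree. Then the flow vanishes outside the subtree, and
$\En_1(Z)\le D\sum_{v\ne o}|Z_v|$.
\end{observation}
\begin{proof}
Write $Z=\sum_{v\ne o}Z_v(\one_v-\one_o)$.
\end{proof}

\subsection{Hierarchical spanning trees}

A \emph{hierarchy} on a tree is a laminar family of vertex sets, called
\emph{pieces}, each of which induces a subtree. It contains all singletons and
the whole vertex set. We write $\pa(c)$ for the parent of a piece $c$, and
$u(v,w)$ for the smallest piece containing $v$ and $w$.

\begin{theorem}[Abraham and Neiman~\cite{AN}]\label{thm:AN}
Given a connected graph with $N$ edges of positive lengths $\rho_e$, one can
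compute in polynomial time a spanning tree $T$ and a hierarchy on it such that
\[
  \sum_{e=vw}\frac{\diam_T(u(v,w))}{\rho_e}=O(N\log N\log\log N).
\]
\end{theorem}

The headline theorem of~\cite{AN} has the tree distance between $v$ and $w$ in
the numerator. The form above is the quantity that its proof bounds. The pieces
are the sets of the hierarchical petal decomposition. The radius of a piece in
$T$ is at most four times its radius in the graph, and each edge is charged the
radius of the piece in which it is cut. This two-part accounting is also laid out
in~\cite[Section~1.1]{ABN}, whose construction could be used instead at the price
of further powers of $\log\log k$.

We need demands on the edges. The reduction is standard; compare~\cite{AKPW,HS}.

\begin{corollary}\label{cor:AN}
Given a connected graph on at most $k$ vertices with lengths $\rho_e>0$ and
demands $X_e\ge0$, one can compute in polynomial time a spanning tree and a
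hierarchy with
$\sum_{e=vw}X_e\diam_T(u(v,w))\lesssim\Lambda\sum_eX_e\rho_e$.
\end{corollary}
\begin{proof}
Let there be $m$ edges and put $A=\sum_eX_e\rho_e$. We may assume $A>0$. Replace
$e$ by $n_e=1+\lfloor mX_e\rho_e/A\rfloor$ parallel paths, each with two edges of
length $\rho_e/2$. The new graph has at most $4m$ edges. Apply
Theorem~\ref{thm:AN} to it. The paths used in full form a spanning tree of the
original graph, and the pieces restrict to a hierarchy on that tree. If $o$ is
the midpoint of a copy of $vw$, then one of $u(v,o)$ and $u(o,w)$ contains both
$v$ and $w$. Hence $\sum_e n_e\diam_T(u(v,w))/\rho_e\lesssim m\Lambda$. Finally,
$X_e\le(A/m)\,n_e/\rho_e$.
\end{proof}

\section{Reduction to a rounding problem on a tree}\label{sec:reduction}

\subsection{Centers and the linear program}

Let $F$ be the set of at most $k$ centers returned by a constant-factor algorithm
for $(k,z)$-clustering without constraints~\cite{GT}. Then
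$\sum_pd(p,F)^z\lesssim\OPT$. Send each cluster of an optimal fair solution, with
center $c$ say, to the element of $F$ closest to $c$. The result is fair, and a
point $p$ of the cluster travels at most $2d(p,c)+d(p,F)$.

We now relocate every point to its closest element of $F$. Let $\OPT'$ be the
least cost of a fair assignment into $F$ after this change. Then
$\OPT'\lesssim\OPT$, and an assignment of cost $A$ in the new instance costs
$O(A+\OPT)$ in the old one. We work in the new instance from now on, and use the
same letter for a point and its location in $F$.

For an integer $b\in[1,n]$ and a budget $B\ge0$, the \emph{basic constraints} on
variables $x_{pf}$ and $\hat h_f$ are
\begin{equation}\label{eq:basic}
\begin{gathered}
  \sum_f x_{pf}=1,\qquad 0\le x_{pf}\le\hat h_f,\qquad
  \hat h_f\le\sum_{p\in P_a}x_{pf}\le t\hat h_f,\\
  \hat h(F)=b,\qquad \sum_{p,f}d(p,f)^z\,x_{pf}\le B .
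\end{gathered}
\end{equation}
For a nonempty subset $Q$ of one group and a set $S\subseteq F$, the
\emph{rectangle inequality} is
\begin{equation}\label{eq:rect}
  \sum_{p\in Q}\sum_{f\notin S}x_{pf}\;\ge\;
  \bigl(|Q|-t(j-1)\bigr)\bigl(j-\hat h(S)\bigr),
  \qquad j=\lceil|Q|/t\rceil .
\end{equation}

\begin{lemma}\label{lem:valid}
If $B\ge\OPT'$, then for some $b$ the constraints \eqref{eq:basic} and all the
inequalities \eqref{eq:rect} have a common solution.
\end{lemma}
\begin{proof}
Let $x$ describe an optimal fair assignment, and let $\hat h_f$ be the smallest
group count at $f$. Then \eqref{eq:basic} holds with $b=\hat h(F)$. For
\eqref{eq:rect}, put $r=|Q|-t(j-1)\in[1,t]$ and $i=j-\hat h(S)$. If $i\le0$ there
is nothing to prove. Otherwise at least $|Q|-t\hat h(S)=r+t(i-1)\ge ri$ points of
$Q$ are assigned outside $S$.
\end{proof}

For the rest of this section, fix a solution $(x,\hat h)$ of \eqref{eq:basic}.

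\subsection{Sites}

Define $r_p\ge0$ by $r_p^z=2\sum_fd(p,f)^zx_{pf}$, so that $\sum_pr_p^z\le2B$.
Scan the points in nondecreasing order of $r_p$. Make the location of $p$ a
\emph{site} if all earlier sites are at distance more than $2r_p$ from it. Let
$V\subseteq F$ be the set of sites, and let $\kappa(f)$ be a site closest to $f$.
Put
\[
  \tih_v=\hat h(\kappa^{-1}(v)),\qquad
  \tilde x_{pv}=\sum_{f\in\kappa^{-1}(v)}x_{pf},\qquad
  \ty^a_v=\sum_{p\in P_a}\tilde x_{pv},\qquad
  X_{vw}=\sum_{p:\,\kappa(p)=v}\tilde x_{pw}.
\]

\begin{lemma}\label{lem:sites}
We have $\tih(V)=b$, and $\frac12\le\tih_v\le\ty^a_v\le t\tih_v$ for all $v$ and
$a$. Moreover,
\[
  \sum_{p,v}d(p,v)^z\,\tilde x_{pv}\lesssim B
  \qquad\text{and}\qquad
  \sum_{v,w}d(v,w)^zX_{vw}\lesssim B .
\]
\end{lemma}
\begin{proof}
Suppose that $p$ created the site $v$. All other sites are more than $2r_p$ away
from $v$, so $\kappa$ maps every $f$ with $d(p,f)\le r_p$ to $v$. By Markov's
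inequality these $f$ carry at least half of $x_{p\cdot}$. Since
$x_{pf}\le\hat h_f$, we get $\tih_v\ge\frac12$. The other claims of the first
sentence are sums of basic constraints.

Every point satisfies $d(p,\kappa(p))\le2r_p$. Hence
$d(p,\kappa(f))\le d(p,f)+d(f,\kappa(p))\le2d(p,f)+2r_p$, and
$d(\kappa(p),\kappa(f))\le2d(p,f)+4r_p$. Raise these to the power $z$, multiply
by $x_{pf}$ and sum.
\end{proof}

If there is only one site, assigning all of $P$ to it is fair and costs $O(B)$.
So assume $|V|\ge2$.

\subsection{Hubs and the tree}

Let $\nu_v$ be the distance from the site $v$ to the closest other site. Scan the
sites in nondecreasing order of $\nu_v$. Make $v$ a \emph{hub} if all earlier
hubs are at distance more than $4\nu_v$ from it. For each hub $g$ choose a site
$g'$ with $d(g,g')=\nu_g$. We call $g'$ the \emph{partner} of $g$, and $\{g,g'\}$
a \emph{pair}. Two hubs are more than four times the larger of their $\nu$-values
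apart, so the pairs are disjoint.

We claim that $\nu_{g'}\ge\frac34\nu_g$. Indeed, if $\nu_{g'}<\nu_g$, then some
hub $g''$ scanned before $g$ lies within $4\nu_{g'}$ of $g'$, and
$4\nu_g<d(g,g'')\le\nu_g+4\nu_{g'}$. Consequently we can assign to every site $v$
a hub $g(v)$ with
\begin{equation}\label{eq:hub}
  d(v,g(v))\le4\nu_v ,
\end{equation}
in such a way that both members of a pair are assigned the hub of that pair.

For $c\subseteq V$, let $X(c)$ be the sum of $X_{vw}$ over all ordered pairs
$(v,w)$ with exactly one member in $c$.

\begin{lemma}\label{lem:tree}
One can compute in polynomial time a tree $T$ on $V$ rooted at a hub, a hierarchy
on $T$, and numbers $D_u$ for its pieces, such that:
\begin{enumerate}
\item[(i)] every site that is not a hub is a leaf of $T$, and every pair is a
piece;
\item[(ii)] $\diam_T(u)\le D_u$, and $D_c\le D_{\pa(c)}/2$ for $c\ne V$;
\item[(iii)] $\sum_{c\ne V}D_{\pa(c)}X(c)\lesssim\Lambda B$.
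\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Gamma$ be the following graph on the sites that are not partners. All hubs
are adjacent to each other, and every other vertex $v$ is adjacent only to
$g(v)$. Edge lengths are $d^z$. For sites $v\ne w$ consider the walk
$v,g(v),g(w),w$. By \eqref{eq:hub}, each of its steps has $d$-length at most
$9d(v,w)$. A nontrivial step is either an edge of $\Gamma$ or joins a hub to its
partner. Add $X_{vw}$ to the demand of each step of the first kind. By
Lemma~\ref{lem:sites}, the sum of demand times length is $O(B)$. Apply
Corollary~\ref{cor:AN}.

For each piece $u$ that is not a singleton, let $D^\circ_u$ be its diameter
rounded up to a power of two. Delete every piece that has the same value as its
parent. This does not change $D^\circ_{u(v,w)}$ for any $v\ne w$.

Next attach each partner $g'$ to its hub $g$ as a leaf. Add $g'$ to all pieces
containing $g$, so that $\{g\}$ becomes the pair, and add the singletons $\{g\}$
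and $\{g'\}$. Set $D_u=0$ for singletons, $D_u=\nu_g^z$ for the pair of $g$, and
$D_u=4D_u^\circ$ for all other pieces. A piece of the last kind that contains $g$
contains an edge of $\Gamma$ at $g$, so $\nu_g^z\le D^\circ_u$. This gives (i)
and (ii).

By (ii), the coefficient of $X_{vw}$ in the sum in (iii) is at most
$4D_{u(v,w)}$. The function $(v,w)\mapsto D_{u(v,w)}$ is an ultrametric, so it is
at most the sum of its values on the steps of the walk $v,g(v),g(w),w$. Steps of
the first kind contribute $O(\Lambda B)$ in total, by Corollary~\ref{cor:AN}.
Steps of the second kind contribute $O(B)$, by Lemma~\ref{lem:sites}.
\end{proof}

\subsection{Forced traffic}

Let $\lambda$ be a real vector on $V$ with integer sum, and let $s\ge0$ be a
vector on $V$, which we think of as spare room. Write $\varphi_c\in[0,1)$ for the
fractional part of $\lambda(c)$, and define
\begin{equation}\label{eq:delta}
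  \delta(c)=\bigl(\varphi_c-s(c)\bigr)^+(1-\varphi_c),\qquad
  \Phi(\lambda,s)=\sum_{c\ne V}D_{\pa(c)}\,\delta(c).
\end{equation}
If $\lambda(c)$ is rounded to a neighboring integer without bias, then
$\delta(c)$ is the expected part of its decrease that the spare room in $c$
cannot absorb.

Say that $(x,\hat h)$ \emph{passes} if it satisfies \eqref{eq:rect} for
$S=\kappa^{-1}(c)$ and $Q=\{p\in P_a:\kappa(p)\in c\}$, for every piece $c$ and
every group $a$ with $Q\ne\emptyset$. These are $O(k\ell)$ inequalities.

\begin{lemma}\label{lem:paid}
If $(x,\hat h)$ passes, then
\[
  \sum_a\Bigl[t\,\Phi\bigl(\tih,\ \tih-\ty^a/t\bigr)
  +\Phi\bigl(-\tih,\ \ty^a-\tih\bigr)\Bigr]\lesssim\Lambda B .
\]
\end{lemma}
\begin{proof}
Fix $a$ and $c$, with $Q$ and $S$ as above. Write $\tih(c)=i+\varphi$ with $i$ an
integer and $\varphi\in[0,1)$, and put $y=\ty^a(c)$. Let $X^{\rm out}$ be the mass
that $x$ sends from $Q$ to $F\setminus S$, and $X^{\rm in}$ the mass that it
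sends from $P_a\setminus Q$ to $S$. Then $y=|Q|-X^{\rm out}+X^{\rm in}$ and
$i+\varphi\le y\le t(i+\varphi)$. The quantities $X^{\rm in}+X^{\rm out}$ sum to
$X(c)$ over the groups. By Lemma~\ref{lem:tree}(iii) it suffices to bound the
term of $c$ in each of the two summands by $D_{\pa(c)}(X^{\rm in}+X^{\rm out})$.

In the first summand, $t\delta(c)=(y-ti)^+(1-\varphi)$. There are three cases.
\begin{itemize}
\item If $|Q|\le ti$, then $y-ti\le X^{\rm in}$.
\item If $|Q|>t(i+1)$, then $X^{\rm out}\ge|Q|-y\ge t(1-\varphi)\ge t\delta(c)$.
\item Otherwise \eqref{eq:rect} gives $X^{\rm out}\ge(|Q|-ti)(1-\varphi)$, while
$(y-ti)^+\le(|Q|-ti)+X^{\rm in}$.
\end{itemize}
In the second summand, $\delta(c)=(i+1-y)^+\varphi\le\varphi$. If $|Q|\ge i+1$,
then $i+1-y\le X^{\rm out}$. If $|Q|\le i$, then
$X^{\rm in}\ge y-|Q|\ge\varphi$.
\end{proof}

\section{Transport through relays}

The next lemma converts a flow on $T$ into a transport plan. It replaces the
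comparison between $d^z$ and a metric.

\begin{lemma}[Relays]\label{lem:relay}
Let $y,y'\ge0$ be vectors on $V$ with equal sums, and suppose that every pair
contains a site $v$ with $y'_v\ge1$. Then
\[
  W(y,y')\lesssim\En_1(y-y')+\En_z(y-y').
\]
\end{lemma}
\begin{proof}
Let $\mu=(y+y')/2$. Carrying out half of an optimal plan shows that
$W(y,\mu)\le W(y,y')/2$. The triangle inequality then gives
$(1-2^{-1/z})\,W(y,y')^{1/z}\le W(\mu,y')^{1/z}$. So it suffices to bound
$W(\mu,y')$.

Put $M_e=|(y-y')(T_e)|$. Decompose the flow of $\mu-y'$ into weighted paths that
run from sites with $\mu_v>y'_v$ to sites with $\mu_v<y'_v$. The paths through $e$
have total weight $M_e/2$. For edges with $M_e>0$ put $\theta_e=\min\{1,1/M_e\}$.

Call an edge \emph{inner} if it joins two hubs. Only the first and last edges of
a path can fail to be inner. The \emph{relay} of an inner edge $e$ is a site with
$y'_v\ge1$ in the pair of the lower endpoint $g$ of $e$. It lies within distance
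$\nu_g\le d(e)$ of $g$, and different edges have different relays.

Consider one path. Lay consecutive half-open intervals of lengths $\theta_e$ on
the real line, one for each inner edge of the path, in order. Mark the edges whose
intervals meet a uniformly random translate of $\mathbb Z$. Each inner edge $e$ is
marked with probability $\theta_e$. Replace the path by a sequence of hops from
its start, through the relays of the marked edges, to its end.

The \emph{segment} of a hop consists of the edges from one marked edge to the
next, both included, with the ends of the path playing the same role for the
first and last hops. A hop has $d$-length at most $2\sum d(e)$, summed over its
segment. The unmarked inner edges of a segment have total $\theta$-value at most
$1$, and the segment has at most four other edges. By H\"older's inequality, the
hop costs at most
\[
  2^z\Bigl(\sum\theta_e\Bigr)^{z-1}\sum\rho_e\theta_e^{1-z}
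  \;\le\;2^z5^{z-1}\sum\rho_e\theta_e^{1-z}
\]
per unit. Each edge of the path lies in at most two segments. So all hops of all
paths together cost
\[
  O\Bigl(\sum_eM_e\rho_e\theta_e^{1-z}\Bigr)
  =O\Bigl(\sum_e\rho_e(M_e+M_e^z)\Bigr).
\]

Average over the translates, and let all hops take place simultaneously. The relay
$v$ of $e$ sends and receives an additional mass
$\theta_eM_e/2\le\frac12\le\min\{\mu_v,y'_v\}$. Thus every site sends at most
$(\mu_v-y'_v)^++\min\{\mu_v,y'_v\}=\mu_v$. Leaving the remaining mass in place
gives a plan from $\mu$ to $y'$.
\end{proof}

\section{Rounding the bases}\label{sec:round}

\paragraph{The procedure.}
Let $\lambda$ be any real vector on $V$ with integer sum, and let $\varphi_u$ be
the fractional part of $\lambda(u)$. A \emph{step} takes two sites with
nonintegral values and moves mass between them until one of the values becomes an
integer. The direction is chosen at random so that the expected change is zero.

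Let $\tp(c)$ be the highest vertex of the piece $c$. Order the children of each
piece according to the positions of their tops in a fixed depth-first preorder of
$T$. Process the pieces in a fixed order, children before parents. After a piece
$u$ has been processed it will contain no nonintegral site if $\varphi_u=0$, and
exactly one otherwise. We call that site the \emph{token} $i_u$ of $u$. To process
$u$, scan its children in order, and perform a step whenever the scanned children
contain two nonintegral sites. If $\varphi_u>0$, let $c(u)$ be the child that
contains $i_u$.

At the end we have an integer vector $\lambda+\xi$. The procedure commutes with
negation: the same steps round $-\lambda$ to $-\lambda-\xi$.

\paragraph{Its properties.}
Put $\omega_u=\varphi_u(1-\varphi_u)$. For a child $c$ of $u$, let $\eta_c$ be the
change in the total of $c$ while $u$ is processed. All of this change occurs at
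$i_c$.

\begin{observation}\label{obs:round}
\leavevmode
\begin{enumerate}
\item[(i)] The total of each piece is rounded to its floor or its ceiling. So is
the total of the first $j$ children of a piece, for every $j$.
\item[(ii)] The vector $(\eta_c)_c$ and the child $c(u)$ are independent of all
earlier steps. The variable $\xi(u)$ is independent of all steps inside $u$. It
has mean zero, $\E\,\xi(u)^2=\omega_u$ and $\E|\xi(u)|=2\omega_u$.
\item[(iii)] We have $\E\eta_c=0$, $\sum_c\eta_c=0$ and $\eta_c\ge-\varphi_c$.
Moreover $\xi(c)=\eta_c+\one[c=c(u)]\,\xi(u)$. Hence $\E|\eta_c|\le2\omega_c$ and
\begin{equation}\label{eq:var}
  \omega_c=\E\eta_c^2+\Pr[c=c(u)]\,\omega_u .
\end{equation}
\item[(iv)] For real coefficients $\alpha_c$ we have
$\E(\sum_c\alpha_c\eta_c)^2\le2\sum_c\alpha_c^2\,\E\eta_c^2$. The factor $2$ can
be omitted if the coefficients have one sign.
\end{enumerate}
\end{observation}
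\begin{proof}
Once a set in (i) has been scanned, it has at most one nonintegral site, and that
site stays between the same two consecutive integers. The processing of $u$
depends only on the deterministic numbers $\varphi_c$ and on fresh random choices.
Together with the fact that each step has mean zero, this gives (ii) and (iii).
For (iv), different steps are orthogonal, and a step changes two sites in opposite
directions. So $\E\eta_c\eta_{c'}\le0$ for $c\ne c'$. For general coefficients,
split the sum by sign.
\end{proof}

Now fix $s\ge0$ and write $\Phi=\Phi(\lambda,s)$. A \emph{repair} is a balanced
vector of the form
\[
  Z=\xi+s-\sigma\qquad\text{with }\sigma\ge0 .
\]
Here $\sigma$ is the spare room that is left after the rounding, and $Z$ is the
change in the loads. Repairs are used only in the analysis and are never computed.

\begin{lemma}[Martingale repair]\label{lem:mart}
There is a random repair $Z$ with $\E\,\En_1(Z)\le14\Phi$ and
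$\E\,\En_2(Z)\le32\Phi$.
\end{lemma}
\begin{proof}
For $\varphi_u>0$ put $\beta_u=(1-s(u)/\varphi_u)^+$, so that
$\delta(u)=\beta_u\omega_u$. Children with $\varphi_c=0$ have
$\eta_c=\delta(c)=0$, and we leave them out of all sums over children. Put
$\Delta_u=\sum_c\delta(c)$, summed over the children of $u$. Then
$\Phi=\sum_uD_u\Delta_u$.

\medskip\noindent\emph{Construction.}
We let $\sigma$ evolve with the rounding, starting from $s$. It stays nonnegative.
Processing $u$ changes it only inside $u$ and preserves $\sigma(u)$. In particular
$\sigma(u)=s(u)$ until the parent of $u$ is processed. When a piece $u$ with
$\varphi_u>0$ is finished, we choose a \emph{reserve} $R_u$. This is a vector
supported on $u$ with
\[
  0\le R_u\le\sigma,\qquad
  R_u(u)=\min\{\varphi_u,s(u)\}=(1-\beta_u)\varphi_u .
\]
For a singleton there is only one choice. A larger piece $u$ is handled in three
stages.

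\emph{1. Scale the reserves.} Put
$\sigma'=\sigma+\sum_c\eta_cR_c/\varphi_c$. This is nonnegative because
$\eta_c\ge-\varphi_c$. We have $\sigma'(u)=s(u)+m$, where
\[
  m=\sum_c(1-\beta_c)\eta_c=-\sum_c\beta_c\eta_c .
\]
Observation~\ref{obs:round} gives
\begin{equation}\label{eq:m}
  \E m=0,\qquad
  \E|m|\le\sum_c\beta_c\,\E|\eta_c|\le2\Delta_u,\qquad
  \E m^2\le\sum_c\beta_c^2\,\E\eta_c^2\le\Delta_u .
\end{equation}

\emph{2. Restore the total.} If $m>0$, let $\chi^+$ be the restriction of
$\sigma'$ to $u$, multiplied by $m/\sigma'(u)\le1$. Otherwise let $\chi^+=0$. Let
$\bar\chi$ be the expectation of $\chi^+$ given all steps before the processing of
$u$. Its entries sum to $\E m^+=\E m^-$. Put
\[
  \chi=\chi^+-\frac{m^-}{\E m^-}\,\bar\chi ,
\]
omitting the last term if $\E m^-=0$. The entries of $\chi$ have one sign and sum
to $m$, and $\chi$ has conditional mean zero. The new value of $\sigma$ is
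$\sigma'-\chi\ge0$.

\emph{3. Choose the new reserve.} Suppose $\varphi_u>0$, and let $c=c(u)$. Then
$\varphi_c+\eta_c=\varphi_u$, so $\sigma'\ge R^\circ:=\varphi_uR_c/\varphi_c$. Let
$R'$ be the entrywise minimum of $R^\circ$ and the new $\sigma$. Then
$\|R^\circ-R'\|_1\le m^+$, and $R'(u)\le\min\{\varphi_u,s(u)\}$. Increase $R'$ in
any way to a valid reserve $R_u$. Since $R^\circ(u)=(1-\beta_c)\varphi_u$, this
adds at most $\beta_c\varphi_u+m^+$. Therefore
\begin{equation}\label{eq:reserve}
  \|R_u-R^\circ\|_1\le\beta_{c(u)}\varphi_u+2|m| .
\end{equation}

\medskip\noindent\emph{The increments.}
Define the balanced vectors
\[
  w_u=(1-\beta_u)\one_{i_u}-R_u/\varphi_u,\qquad
  J_u=w_u-w_{c(u)},\qquad
  N_u=\sum_c\beta_c\eta_c\one_{i_c}+\chi .
\]
The first two are defined only when $\varphi_u>0$, and the last two only when $u$
is not a singleton. For a singleton, $w_u=0$. The final repair is $Z=\sum_uS_u$,
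where
\[
  S_u=\sum_c\eta_cw_c+N_u
\]
is the change caused by processing $u$. Given all earlier steps, $S_u$ has mean
zero.

Away from the site $i_u$, the vector $J_u$ equals $-(R_u-R^\circ)/\varphi_u$. By
Observation~\ref{obs:flow} and equations \eqref{eq:reserve}, \eqref{eq:var} and
\eqref{eq:m},
\begin{equation}\label{eq:J}
  \omega_u\,\E\,\En_1(J_u)
  \le D_u\Bigl(\sum_c\beta_c\Pr[c=c(u)]\,\omega_u+2\,\E|m|\Bigr)
  \le5D_u\Delta_u .
\end{equation}
For a fixed site $o\in u$ we can write
\[
  N_u=\sum_c\beta_c\eta_c(\one_{i_c}-\one_o)+(\chi-m\one_o).
\]
The flow of the last term is at most $|m|$ on every edge, so its $\En_2$-cost is
at most $D_um^2$. Applying Observation~\ref{obs:round}(iv) to the first term on
each edge, and using \eqref{eq:m}, we obtain
\begin{equation}\label{eq:N}
  \E\,\En_1(N_u)\le4D_u\Delta_u,\qquad
  \E\,\En_2(N_u)\le2(2D_u\Delta_u+D_u\Delta_u)=6D_u\Delta_u .
\end{equation}

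\medskip\noindent\emph{The linear cost.}
Substitute $\eta_c=\xi(c)-\one[c=c(u)]\,\xi(u)$ in $\sum_uS_u$ and collect the
terms of each piece. Since $\xi(V)=0$ and $w$ vanishes for singletons,
\[
  Z=\sum_u\xi(u)J_u+\sum_uN_u .
\]
The variable $\xi(u)$ is independent of $J_u$, and $\E|\xi(u)|=2\omega_u$. So
\eqref{eq:J} and \eqref{eq:N} give $\E\,\En_1(Z)\le10\Phi+4\Phi$.

\medskip\noindent\emph{The quadratic cost.}
The $S_u$ are martingale differences, so $\E\,\En_2(Z)=\sum_u\E\,\En_2(S_u)$. Put
$K_c=\E\,\En_1(w_c)$. The flow of $w_c$ is at most $1$ on every edge, so
$\En_2(w_c)\le\En_1(w_c)$. By Observation~\ref{obs:round}(ii) and (iv),
\begin{equation}\label{eq:quad}
  \E\,\En_2\Bigl(\sum_c\eta_cw_c\Bigr)\le2\sum_cK_c\,\E\eta_c^2 .
\end{equation}
If $\varphi_u>0$, then $K_u\le\sum_c\Pr[c=c(u)]K_c+\E\,\En_1(J_u)$. Multiply this
by $\omega_u$ and use \eqref{eq:var} and \eqref{eq:J}:
\[
  \omega_uK_u+\sum_cK_c\,\E\eta_c^2\le\sum_c\omega_cK_c+5D_u\Delta_u .
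\]
By \eqref{eq:var} this also holds when $\varphi_u=0$, with the first term omitted.
Sum it over all pieces that are not singletons. The terms $\omega K$ cancel,
because $K=0$ for singletons. This leaves $\sum_u\sum_cK_c\,\E\eta_c^2\le5\Phi$.
With \eqref{eq:N} and \eqref{eq:quad} we conclude that
$\E\,\En_2(Z)\le2\cdot10\Phi+2\cdot6\Phi$.
\end{proof}

For larger exponents we give up cancellation between pieces. Instead we keep the
flow caused by each piece bounded on every edge.

\begin{lemma}[Bounded repair]\label{lem:sweep}
There is a random repair $Z$ with
$\E[\En_1(Z)+\En_z(Z)]\lesssim(\log k)^{z-1}\Phi$.
\end{lemma}
\begin{proof}
Fix the outcome of the rounding. For each piece put
\[
  l_u=\min\{\xi(u),0\},\qquad a_u=\xi(u)+\min\{s(u),1\}.
\]
Then $-1<l_u\le a_u<2$ and $\E a_u^-=\delta(u)$. For the children of $u$ we have
$\sum_cl_c\le l_u$ and $\sum_ca_c\ge a_u$. We choose numbers $Z_u\in[l_u,a_u]$
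from the top down, with $Z_V=0$ and $\sum_cZ_c=Z_u$. Their values at the
singletons then form a repair.

Given $Z_u$, scan the children in order, keeping the sum $\Sigma$ of the
provisional values chosen so far. Give $c$ the provisional value
$\min\{a_c,-\Sigma\}$. Then $\Sigma\le0$ at all times, and the value lies in
$[l_c,a_c]$. Since the last time that $\Sigma$ was zero, every child has received
$a_c\ge\xi(c)$. So $\Sigma>-2$ by Observation~\ref{obs:round}(i). The negative
provisional values are exactly the negative $a_c$. Hence the provisional values
have total absolute value at most $2\sum_ca_c^-$, and $|\Sigma|\le\sum_ca_c^-$.

After the scan, move the values within their intervals, all in one direction,
until they sum to $Z_u$. The total adjustment is $|Z_u-\Sigma|<4$. Thus
\begin{equation}\label{eq:Mu}
  A_u:=\sum_c|Z_c|\le|Z_u|+3\sum_ca_c^- ,
\end{equation}
and the sum of $Z_c$ over any run of consecutive children has absolute value at
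most $6$. By Lemma~\ref{lem:tree}(ii), $\sum_uD_u|Z_u|\le\frac12\sum_uD_uA_u$. So
\eqref{eq:Mu} gives $\E\sum_uD_uA_u\le6\Phi$.

Write $Z=\sum_uY_u$ with $Y_u=\sum_cZ_c\one_{\tp(c)}-Z_u\one_{\tp(u)}$. Then
$\En_1(Y_u)\le D_uA_u$, which bounds $\E\,\En_1(Z)$. The flow of $Y_u$ vanishes on
edges outside $u$. For an edge $e$ inside $u$, the children whose tops lie in
$T_e$ are consecutive, so $|Y_u(T_e)|\le\min\{6,A_u\}$.

The pieces containing $e$ form a chain of fewer than $k$ pieces, all with
$D_u\ge\rho_e$. Call such a piece \emph{near} $e$ if $D_u\le k^z\rho_e$, and
\emph{far} from $e$ otherwise. By Lemma~\ref{lem:tree}(ii), $O(\log k)$ of them
are near. Hence
\[
  |Z(T_e)|^z\lesssim(\log k)^{z-1}\sum_{u\text{ near}}|Y_u(T_e)|
  +k^{z-1}\sum_{u\text{ far}}|Y_u(T_e)| .
\]
Multiply by $\rho_e$ and sum over the edges. The near terms contribute at most
$(\log k)^{z-1}\sum_uD_uA_u$. A piece $u$ is far from fewer than $k$ edges, each of
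length less than $D_u/k^z$. So the far terms contribute at most $\sum_uD_uA_u$.
\end{proof}

\section{The algorithm and the main theorem}

\paragraph{Algorithm.}
\begin{enumerate}
\item Compute $F$ and relocate the points as in Section~\ref{sec:reduction}.
\item Try $B=0$ and then increasing powers of two, starting just below the least
positive value of $d^z$ on $F$. For each $B$ and each $b\in\{1,\dots,n\}$, run the
ellipsoid method on \eqref{eq:basic} and \eqref{eq:rect} as follows. If the
current point violates \eqref{eq:basic}, return a violated constraint. Otherwise
construct its sites and tree. If the point does not pass, return a violated
rectangle inequality. Stop at the first point that passes or has only one site.
In the latter case assign $P$ to that site and finish.
\item Round $\tih$ to an integer vector $h=\tih+\xi$ as in
Section~\ref{sec:round}.
\item For each group, output a cheapest assignment to $V$ in which every site $v$
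receives between $h_v$ and $th_v$ of its points.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $t\ge1$ be an integer and fix $z\ge1$. The algorithm runs in polynomial time
and always returns a fair assignment to at most $k$ centers. Its expected cost is
$O(L\log k\log\log k)\cdot\OPT$, where $L=1$ if $z\le2$ and $L=(\log k)^{z-1}$
otherwise.
\end{theorem}

\begin{proof}
\emph{Running time.}
All constraints have polynomial encoding length. So each run of the ellipsoid
method takes polynomial time, and it either stops at an accepted point or proves
that the constraints are infeasible~\cite{GLS}. By Lemma~\ref{lem:valid}, Step~2
stops after polynomially many runs, with $B\le2\OPT'\lesssim\OPT$. The case of one
site was settled in Section~\ref{sec:reduction}. Step~3 performs fewer than $k$
steps, and Step~4 is a minimum-cost flow problem.

\emph{Fairness.}
We have $h\ge0$ and $h(V)=b$. The basic constraints give $b\le|P_a|\le tb$ for
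every group, so Step~4 is feasible. All group counts at $v$ lie in $[h_v,th_v]$, so
every cluster is fair. At most $|V|\le k$ centers are used.

\emph{Cost.}
Each pair is a piece of fractional total at least $1$. By
Observation~\ref{obs:round}(i) it contains a site with $h_v\ge1$. For any $\lambda$
and $s$ there is a repair with
\begin{equation}\label{eq:both}
  \E[\En_1(Z)+\En_z(Z)]\lesssim L\,\Phi(\lambda,s).
\end{equation}
For $z\le2$ this is Lemma~\ref{lem:mart}, since $M^z\le M+M^2$. For $z>2$ it is
Lemma~\ref{lem:sweep}. Fix a group $a$ and write $\ty=\ty^a$. We treat its upper
and lower bounds separately.

For the upper bounds take $\lambda=\tih$ and $s=\tih-\ty/t$. A repair then has the
form $Z=h-(\ty/t+\sigma)$. Apply Lemma~\ref{lem:relay} with $y=\ty/t+\sigma$ and
$y'=h$. Multiply the resulting plan by $t$, and keep only the part that carries
$\ty$. It moves $\ty$ to a vector that is at most $th$, at expected cost
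$O(Lt\,\Phi(\tih,\tih-\ty/t))$.

For the lower bounds take $\lambda=-\tih$ and $s=\ty-\tih$. The rounding error is
now $-\xi$, so a repair has the form $Z=\ty-(h+\sigma)$. Apply
Lemma~\ref{lem:relay} with $y=\ty$ and $y'=h+\sigma$. This moves $\ty$ to a vector
that is at least $h$, at expected cost $O(L\,\Phi(-\tih,\ty-\tih))$.

Compose each of these plans with the fractional assignment $\tilde x$ of $P_a$.
Transportation polytopes with integer data are integral. So we obtain an
assignment $\pi_1$ of $P_a$ with loads at most $th$, and an assignment $\pi_2$
with loads at least $h$. Each costs at most a constant times the cost of
$\tilde x$ on $P_a$ plus that of the corresponding plan.

We merge the two by the exchange argument of Mendelsohn and Dulmage~\cite{MD}.
Start from $\pi_1$. While some site $v$ has load less than $h_v$, there is a point
$p$ with $\pi_2(p)=v$ that is currently assigned elsewhere; move it to $v$. No
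upper bound becomes violated, and no point moves twice. The final assignment
satisfies both bounds, and sends each $p$ to $\pi_1(p)$ or $\pi_2(p)$. It
therefore costs at most the sum of the two costs.

Summing over the groups and using Lemmas~\ref{lem:sites} and~\ref{lem:paid}, we
find that Step~4 has expected cost $O(B+L\Lambda B)$. Returning the points to their
original locations gives an expected cost of $O(L\Lambda)\cdot\OPT$.
\end{proof}

Theorems~\ref{thm:means} and~\ref{thm:kz} follow. Taking the best of several
independent runs turns the expectation into a bound that holds with high
probability.

\subsubsection*{Generative AI Disclosure}
The results and text of this paper were produced by an AI model, Claude. The
proofs have not been refereed or formally verified.

\appendix
\section{How far the bound is from tight}

\begin{proposition}\label{prop:barrier}
Fix $z\ge1$. A polynomial-time $o(\log k)$-approximation for pairwise fair
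$(k,z)$-clustering in general metrics, even with two groups, would give one for
soft uniform capacitated $k$-median.
\end{proposition}
\begin{proof}
If $d$ is a metric, so is $d^{1/z}$, and it remains one after its values are
rounded up to a fine rational grid. The $(k,z)$-cost under $d^{1/z}$ is the
$k$-median cost under $d$. So the algorithm would give ratio $o(\log k)$ for
pairwise fair $k$-median with two groups. By~\cite{BCFJMV}, a ratio $\alpha$ for
that problem gives a ratio $(1+\varepsilon)\alpha$ for soft uniform capacitated
$k$-median with the same $k$, for every constant $\varepsilon>0$.
\end{proof}

This is a conditional barrier and not a hardness result.

\begin{remark}
For $z\le2$, Theorem~\ref{thm:AN} is the only step that loses more than a constant
factor. Hajiaghayi~\cite{H} recently obtained spanning trees of stretch
$O(\log N)$. Our argument needs a bound on the diameters of pieces, which is
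stronger than a bound on stretch, and we do not claim that it follows
from~\cite{H}. A polynomial-time version of Theorem~\ref{thm:AN} with bound
$O(N\log N)$ would improve Theorem~\ref{thm:means} to $O(\log k)$ with no other
change.
\end{remark}

\end{document}
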